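\documentclass[journal,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\res}{res}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title{The Slowest Decay of the Mutual Information Around
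Capacity-Achieving Distributions and States}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The smallest loss of mutual information at distance $t$ from the set of
capacity-achieving input distributions is determined exactly, with no error
term, for all small enough $t$, for every channel with a finite input set and
every polyhedral constraint set. The outputs may be probability measures on any
measurable space or density operators on a separable Hilbert space, and no
moment is assumed to be finite. The leading coefficients found by
Nakibo\u{g}lu and Cheng under a third moment hypothesis, and for quantum outputs
only in finite dimensions, are thereby obtained in general. Every order
$t^{\alpha}$ with $1<\alpha<2$ is shown to occur as well.
Strassen's quadratic bound is then established for the mutual information of
every quantum channel with a finite-dimensional input, even though the set of
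input states is not polyhedral. Under $m$ linear constraints on the input state
the bound is proved with the exponent $2^{m+1}$, and this exponent is shown to
be the best possible for every $m$.
\end{abstract}

\begin{IEEEkeywords}
Mutual information, Shannon center, sharp minima, Fisher information,
entanglement-assisted capacity, recovery maps, error bounds.
\end{IEEEkeywords}

\section{Introduction}\label{sec:intro}
Let $M(N,\epsilon)$ be the size of the largest code with block length $N$ and
error probability at most $\epsilon\in(0,\frac12)$ on a discrete memoryless
channel $W$. Strassen's theorem \cite{strassen} states that
\[
\ln M(N,\epsilon)=NC-\sqrt{NV_{\min}}\,Q^{-1}(\epsilon)+O(\ln N),
\]
where $C$ is the capacity, $V_{\min}$ is the dispersion, and $Q$ is the Gaussian
tail function. The converse part has to deal with codewords whose composition $p$
is close to the set $\Pi$ of capacity-achieving input distributions without
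being in it. The tool for this is the existence of a $\gamma>0$ such that
\begin{equation}\label{eq:strassen}
I(p;W)\le C-\gamma\,\dist(p,\Pi)^{2}
\end{equation}
near $\Pi$, where $\dist$ is the Euclidean distance. Later converses, such as
those in \cite{ppv,tt}, use \eqref{eq:strassen} in the same way.

The arguments given for \eqref{eq:strassen} in \cite{strassen} and \cite{ppv}
have gaps, and a complete proof for finite alphabets is due to Cao and
Tomamichel \cite{ct}. The strongest results we know of are those of
Nakibo\u{g}lu and Cheng \cite{nc}. They consider a finite input set, a
polyhedral constraint set $\cA$, and an arbitrary output space. Write $C_{\cA}$
for the constrained capacity, $\Pi_{\cA}$ for the set of its achievers, and
\begin{equation}\label{eq:Delta}
\Delta(t):=\min\{C_{\cA}-I(p;W): p\in\cA,\ \dist(p,\Pi_{\cA})=t\}
\end{equation}
for the slowest decay. In \cite[Theorems 1 and 3]{nc} the bound
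\eqref{eq:strassen} is proved with explicit constants. In
\cite[Theorem 2]{nc} coefficients $\gamma_1$ and $\gamma_2$ are identified for
which
\begin{equation}\label{eq:nc}
\Delta(t)=\gamma_1t+O(t^2),\qquad\text{and}\qquad
\Delta(t)=\gamma_2t^2+O(t^3)\ \text{ if }\gamma_1=0 .
\end{equation}
The proof of \eqref{eq:nc} bounds the remainder in Taylor's theorem. It
therefore requires the densities of the outputs with respect to the Shannon
center $q$ to have finite third moments, which can fail even without constraints
\cite[Example 3]{nc}. For classical-quantum channels, \eqref{eq:nc} is proved
for finite-dimensional outputs \cite[Theorem 4]{nc}. Related results on the
Augustin information are in \cite{cn}.

Our first result removes both restrictions and replaces the estimates
\eqref{eq:nc} by an identity. For all small enough $t$,
\begin{equation}\label{eq:preview}
\Delta(t)=\gamma_1t+\min_{v\in\cV}D(q+tq_v\Vert q),
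\end{equation}
where $q_v=\sum_xv(x)W(x)$, and $\cV$ is the set of unit directions leaving
$\Pi_{\cA}$ along which the first order loss is the smallest. The set $\cV$ does
not depend on $t$. No expansion is used to prove \eqref{eq:preview}. We show
instead that turning away from $\cV$ increases the first order loss at a rate
proportional to $t$, while it changes the divergence at a rate $o(t)$.

Our second result concerns channels whose inputs are quantum states. The maximum
of the mutual information $I(\rho;\Psi)$ of a quantum channel $\Psi$ is its
entanglement-assisted capacity \cite{bsst}. The proofs in \cite{ct,nc} do not
apply here, because the set of states is not polyhedral, and
\cite[Example 1]{nc} shows that a curved boundary can destroy
\eqref{eq:strassen}. The closest work we know of studies quantum Blahut--Arimoto
algorithms. It assumes a form of strong concavity \cite{risb} or, for the
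coherent information, a unique and positive definite maximizer \cite{hl}. We
prove that \eqref{eq:strassen} holds for every quantum channel with a
finite-dimensional input, with no assumption on the maximizers. More generally,
if $\cA$ is the set of states satisfying $m$ linear inequalities, then there is
a $\gamma>0$ such that
\begin{equation}\label{eq:preview2}
I(\rho;\Psi)\le C_{\cA}-\gamma\,\dist(\rho,\Pi_{\cA})^{2^{m+1}}
\qquad\forall\rho\in\cA .
\end{equation}
The exponent cannot be lowered for any $m$. Thus linear constraints, which never
invalidate \eqref{eq:strassen} for classical inputs, can each double the
exponent for quantum inputs.

In \S\ref{sec:convex}, we recall the cones used in \cite{ct,nc} and state two
error bounds. In \S\ref{sec:info}, we fix the channel model and list the
properties of the relative entropy that we need. In \S\ref{sec:exact}, we prove
\eqref{eq:preview} as Theorem \ref{thm:exact} and extract the leading
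coefficients in Theorem \ref{thm:coeff}. Example \ref{ex:orders} exhibits the
orders of decay that the hypotheses of \cite{nc} exclude. In
\S\ref{sec:quantum}, we prove \eqref{eq:preview2} as Theorem \ref{thm:quantum},
and we show its optimality in Example \ref{ex:optimal}. In
\S\ref{sec:discussion}, we discuss what remains open.

\section{Preliminaries on Convex Analysis}\label{sec:convex}
Throughout, $\norm{\cdot}$ is the Euclidean norm for vectors and the
Hilbert--Schmidt norm for operators.

\subsection{Directions Leaving a Polytope}\label{sec:directions}
The facts in this subsection are from \cite{ct} and \cite[\S II]{nc}. Let
$\Pi\subsetneq\cA$ be non-empty polytopes in $\mathbb{R}^n$. For $\bar p\in\Pi$,
let $\cN(\bar p)$ be the intersection of the tangent cone of $\cA$ and the
normal cone of $\Pi$ at $\bar p$. The projection of $p\in\cA$ onto $\Pi$ is
$\bar p$ iff $p-\bar p\in\cN(\bar p)$. Each $\cN(\bar p)$ is a polyhedral cone
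that depends only on the constraints active at $\bar p$. Hence all of these
cones are obtained as $\bar p$ ranges over some finite set $\Pi_0\subset\Pi$,
and the set
\[
\cU:=\Bigl\{v\in\bigcup\nolimits_{\bar p\in\Pi}\cN(\bar p):\norm{v}=1\Bigr\}
\]
is non-empty and compact. Fix $r>0$ so small that, for each $\bar p\in\Pi_0$, the
constraints of $\cA$ that are inactive at $\bar p$ hold on the closed ball of
radius $r$ around $\bar p$. Then for every $v\in\cU$ there is a
$\bar p\in\Pi_0$ such that
\begin{equation}\label{eq:feasible}
\bar p+tv\in\cA\quad\text{and}\quad\dist(\bar p+tv,\Pi)=t\qquad\forall t\in[0,r].
\end{equation}

\subsection{Sharp Minima of a Linear Function on $\cU$}\label{sec:sharp}
Fix a finite set $\cE\subset\cU$ such that each $\cN(\bar p)$ is generated by a
subset of $\cE$. Let $\ell$ be a linear function that is non-negative on $\cU$,
and put
\begin{equation}\label{eq:V}
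\gamma_1:=\min_{v\in\cU}\ell(v),\qquad \cV:=\{v\in\cU:\ell(v)=\gamma_1\}.
\end{equation}
Let $\mu$ be the least positive value of $\ell(e)-\gamma_1$ for $e\in\cE$, and
let $\theta$ be the least distance between two distinct elements of $\cE$.
Either number is taken to be $1$ if there is no such value. Put
\begin{equation}\label{eq:eta}
\eta:=\begin{cases}\mu/2&\text{if }\gamma_1=0,\\
\min\{2\mu,\gamma_1\theta^2\}/(4|\cE|)&\text{if }\gamma_1>0.\end{cases}
\end{equation}
The next lemma says that $\cV$ is a set of weak sharp minima in the sense of
\cite{bf}, in spite of the curvature of the sphere.

\begin{lemma}\label{lem:sharp}
For all $v\in\cU$ we have $\ell(v)-\gamma_1\ge\eta\dist(v,\cV)$. If
$\gamma_1>0$, then $\cV\subset\cE$.
\end{lemma}
\begin{proof}
Write $v=\sum_i\lambda_ie_i$, where $\lambda_i\ge0$ and the $e_i\in\cE$ are
distinct generators of one cone $\cN(\bar p)$. We use two consequences of the
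triangle inequality: $\dist(v,\cV)\le2$, and
\begin{equation}\label{eq:normalize}
\bigl\lVert v-w/\norm{w}\bigr\rVert\le2\norm{v-w}\qquad\forall w\ne0 .
\end{equation}

Suppose that $\gamma_1=0$, and let $w$ be the sum of the terms $\lambda_ie_i$
with $\ell(e_i)=0$. Then $\norm{v-w}\le\ell(v)/\mu$. If $w\neq0$, then
$w/\norm{w}\in\cV$ and \eqref{eq:normalize} gives the claim. If $w=0$, then
$\ell(v)\ge\mu$, which gives it too.

Suppose that $\gamma_1>0$. Let $s:=\sum_i\lambda_i\ge1$, and let $\lambda_1$ be
the largest coefficient, so that $\lambda_1\ge s/|\cE|\ge(s+1)/(2|\cE|)$. Since
$v$ and the $e_i$ are unit vectors,
\[
s^2-1=\sum_{i<j}\lambda_i\lambda_j\norm{e_i-e_j}^2\ge\theta^2\lambda_1(s-\lambda_1).
\]
Moreover, $\norm{v-e_1}\le2(s-\lambda_1)$ by \eqref{eq:normalize} with
$w=\lambda_1e_1$. Therefore
\[
\ell(v)-\gamma_1=\sum_i\lambda_i(\ell(e_i)-\gamma_1)+\gamma_1(s-1)
\ge\frac{\ell(e_1)-\gamma_1}{|\cE|}+\frac{\gamma_1\theta^2}{4|\cE|}\norm{v-e_1}.
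\]
The last term gives the claim if $e_1\in\cV$, and the term before it does so if
$e_1\notin\cV$. If $v\in\cV$, the same inequality forces $v=e_1$.
\end{proof}

\subsection{An Error Bound for Block-Diagonal Operators}
The following lemma is needed only in \S\ref{sec:quantum}. Let
$\bigoplus_k\cL_k$ be a finite-dimensional Hilbert space, let $\mathcal K$ be
the cone of block-diagonal positive semi-definite operators on it, and let $\cZ$
be the real span of the projections onto the blocks $\cL_k$. Given finitely many
block-diagonal self-adjoint operators $F_j$ and real numbers $a_j$, put
\[
\res(\xi):=\max_j\,(\Tr[\xi F_j]-a_j)_+,\qquad
\Sigma:=\{\xi\in\mathcal K:\res(\xi)=0\}.
\]

\begin{lemma}\label{lem:sturm}
Suppose that $\Sigma\ne\emptyset$ and that the span of $\cZ$ and the $F_j$ has
dimension at most $\dim\cZ+m$. Then there is a $c<\infty$ such that
\[
\dist(\xi,\Sigma)\le c\,\res(\xi)^{2^{-m}}
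\qquad\text{for all }\xi\in\mathcal K\text{ with }\Tr\xi\le1 .
\]
If $\Sigma$ contains a positive definite operator, then $2^{-m}$ can be replaced
by $1$.
\end{lemma}

This is a version of Sturm's error bound \cite{sturm} in which constraints on the
traces of the blocks are not counted; see \cite{lourenco} for related uses of
partial polyhedrality. A proof is given in Appendix \ref{app:sturm}. Both there
and in \S\ref{sec:quantum} we use the following fact. For any projection $S$,
with $S^\perp:=\Id-S$, and any $\xi\ge0$ with $\Tr\xi\le1$,
\begin{equation}\label{eq:gentle}
\norm{\xi-S\xi S}\le\norm{S^\perp\xi}+\norm{S\xi S^\perp}\le2\sqrt{\Tr[S^\perp\xi]}.
\end{equation}

\section{Information Theoretic Preliminaries}\label{sec:info}
We treat classical and quantum outputs together. In this section and the next, a
\emph{state} is either a probability measure on a fixed measurable space or a
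density operator on a fixed separable Hilbert space. Accordingly, $D$ is the
Kullback--Leibler divergence or the quantum relative entropy, and
$\norm{\cdot}_1$ is the total variation norm or the trace norm. The binary
entropy function is denoted by $h$.

A channel $W$ assigns a state $W(x)$ to each of $n$ input letters. For
$v\in\mathbb R^n$ let $q_v:=\sum_xv(x)W(x)$. The mutual information of a
distribution $p$ is $I(p;W):=\sum_xp(x)D(W(x)\Vert q_p)$. We use the following
standard properties, see \cite{op,topsoe}.
\begin{itemize}
\item[(P1)] Pinsker's inequality: $D(a\Vert b)\ge\frac12\norm{a-b}_1^2$.
\item[(P2)] $D$ is jointly lower semicontinuous with respect to $\norm{\cdot}_1$.
\item[(P3)] If $a\ge cb$ for a $c>0$, then $D(w\Vert a)\le D(w\Vert b)-\ln c$.
In particular, $I(p;W)$ is at most the entropy of $p$.
\item[(P4)] Tops{\o}e's identity:
$\sum_xp(x)D(W(x)\Vert a)=I(p;W)+D(q_p\Vert a)$.
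\end{itemize}

Let $\cA$ be a non-empty polytope of input distributions, let $C_{\cA}$ be the
maximum of $I(\cdot\,;W)$ on $\cA$, and let $\Pi_{\cA}$ be the set of
maximizers. We assume that $\Pi_{\cA}\ne\cA$, and we discard the letters that
have probability zero under every $p\in\cA$. As reviewed in
\cite[\S III and \S VI]{nc}, all elements of $\Pi_{\cA}$ induce the same state
$q$, the Shannon center, and the vector $d(x):=D(W(x)\Vert q)$ satisfies
$p^Td\le C_{\cA}$ on $\cA$. Thus $d$ is finite, and
\begin{equation}\label{eq:Pi}
\Pi_{\cA}=\{p\in\cA:p^Td=C_{\cA},\ q_p=q\}
\end{equation}
is a polytope. We apply \S\ref{sec:directions} and \S\ref{sec:sharp} with
$\Pi=\Pi_{\cA}$ and $\ell(v):=-v^Td$, which is non-negative on $\cU$ by
\eqref{eq:feasible}. This defines $\cU$, $r$, $\gamma_1$, $\cV$, and $\eta$. Put
$G(v):=D(q+q_v\Vert q)$. By (P4), $C_{\cA}-I(p;W)=\ell(p-\bar p)+G(p-\bar p)$
for all $p\in\cA$ and $\bar p\in\Pi_{\cA}$. Hence \eqref{eq:feasible} gives
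\begin{equation}\label{eq:start}
\Delta(t)=\min_{v\in\cU}\,[\,t\,\ell(v)+G(tv)\,]\qquad\forall t\in(0,r].
\end{equation}

The Fisher information $\Lambda(v)\in[0,\infty]$ in the direction $v$ is defined,
for classical and quantum outputs respectively, by
\[
\Lambda(v):=\int\Bigl(\frac{\mathrm dq_v}{\mathrm dq}\Bigr)^2\mathrm dq,
\qquad
\Lambda(v):=\sum_{i,j}|\bra{i}q_v\ket{j}|^2
\int_0^\infty\frac{\mathrm ds}{(\lambda_i+s)(\lambda_j+s)} .
\]
In the second expression, which is the Bogoliubov--Kubo--Mori form,
$q=\sum_i\lambda_i\ket{i}\bra{i}$ is a spectral decomposition with all
$\lambda_i>0$. Every $W(x)$ is absolutely continuous in $q$, or supported in the
support of $q$, because $d$ is finite. Hence $\Lambda(v)=0$ iff $q_v=0$.

In place of Taylor's theorem we use Frenkel's integral formulas \cite{frenkel}.
Let $\nu_v(u):=\norm{(q+uq_v)_-}_1$ be the norm of the negative part of
$q+uq_v$. It is continuous in $v$, and $\nu_v(u)\le|u|\,\norm{q_v}_1$. If
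$v\in\cU$, then $\nu_v$ vanishes on $[0,r]$ by \eqref{eq:feasible}.

\begin{lemma}\label{lem:frenkel}
For all $v\in\cU$ and $t\in(0,r)$,
\begin{equation}\label{eq:frenkel}
G(tv)=t^2\int_{\mathbb R}\frac{\nu_v(u)}{u^2|u-t|}\,\mathrm du,
\qquad
\frac{\Lambda(v)}{2}=\int_{\mathbb R}\frac{\nu_v(u)}{|u|^3}\,\mathrm du .
\end{equation}
\end{lemma}

The passage from matrices, which are treated in \cite{frenkel}, to our setting is
carried out in Appendix \ref{app:frenkel}.

\section{An Exact Formula for the Slowest Decay}\label{sec:exact}
\subsection{Identifying the Slowest Directions}
For $t\in(0,r)$ put $\tilde q_t:=(q+t\sum_xW(x))/(1+nt)$ and
\begin{equation}\label{eq:modulus}
\varepsilon(t):=\max\Bigl\{\ln\frac{r}{r-t},\ \
\ln(1+nt)+\max_x\bigl[d(x)-D(W(x)\Vert\tilde q_t)\bigr]\Bigr\}.
\end{equation}
Since $\tilde q_t\to q$ and $d$ is finite, (P2) implies that
$\varepsilon(t)\to0$ as $t\downarrow0$. This holds for every channel, and it is
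all that we need in place of a moment hypothesis.

\begin{lemma}\label{lem:lipschitz}
For all $u,v\in\cU$ and $t\in(0,r)$,
\[
G(tu)\le\sqrt n\,t\,\varepsilon(t),\qquad
G(tu)-G(tv)\le\sqrt n\,t\,\varepsilon(t)\,\norm{u-v}.
\]
\end{lemma}
\begin{proof}
Let $a:=q+tq_u$ and $g(x):=d(x)-D(W(x)\Vert a)$. Because $q+rq_u$ is a state and
$u(x)\le1$ for all $x$,
\[
(1-t/r)\,q\le a\le(1+nt)\,\tilde q_t .
\]
Applying (P3) to each of these inequalities gives $|g(x)|\le\varepsilon(t)$, so
$\norm{g}\le\sqrt n\,\varepsilon(t)$.

By (P4), $p^Tg=D(q_p\Vert q)-D(q_p\Vert a)$ for every distribution $p$, and both
divergences are finite. Given $w\in\cU$, take $\bar p$ as in
\eqref{eq:feasible}, and subtract this identity for $p=\bar p$ from the one for
$p=\bar p+tw$:
\begin{equation}\label{eq:three}
t\,w^Tg=G(tw)-D(q+tq_w\Vert a)+D(q\Vert a).
\end{equation}
For $w=u$ the middle term on the right vanishes, so $G(tu)\le t\,u^Tg$.
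Subtracting \eqref{eq:three} for $w=v$ from \eqref{eq:three} for $w=u$ gives
$G(tu)-G(tv)\le t(u-v)^Tg$. Both claims now follow from the Cauchy--Schwarz
inequality.
\end{proof}

\begin{theorem}\label{thm:exact}
Let $W$ be a channel with a finite input set whose outputs are probability
measures on a measurable space or density operators on a separable Hilbert
space. Let $\cA$ be a polyhedral constraint set with $\Pi_{\cA}\ne\cA$. Then for
every $t\in(0,r)$ satisfying $\sqrt n\,\varepsilon(t)<\eta$, and hence for all
small enough $t>0$,
\begin{equation}\label{eq:exact}
\Delta(t)=\gamma_1t+\min_{v\in\cV}D(q+tq_v\Vert q),
\end{equation}
where $\gamma_1$, $\cV$, $\eta$, and $\varepsilon$ are defined in \eqref{eq:V},
\eqref{eq:eta}, and \eqref{eq:modulus}. For these $t$, every minimizer $p$ in
\eqref{eq:Delta} satisfies $p-\bar p\in t\cV$, where $\bar p$ is its projection
onto $\Pi_{\cA}$. If $\gamma_1>0$, then $\cV$ is finite.
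\end{theorem}
\begin{proof}
Let $v\in\cU\setminus\cV$, and let $u$ be a point of $\cV$ nearest to $v$. By
Lemmas \ref{lem:sharp} and \ref{lem:lipschitz},
\[
[t\ell(v)+G(tv)]-[t\ell(u)+G(tu)]\ge
t\bigl(\eta-\sqrt n\,\varepsilon(t)\bigr)\norm{u-v}>0 .
\]
The minimum in \eqref{eq:start} exists by (P2), so it is attained only on $\cV$,
where $\ell=\gamma_1$. The last assertion is part of Lemma \ref{lem:sharp}.
\end{proof}

\subsection{The Leading Coefficients}
The function $\Lambda$ is lower semicontinuous on $\cU$ by \eqref{eq:frenkel}
and Fatou's lemma. We may therefore define
\[
\gamma_2:=\tfrac12\min_{v\in\cV}\Lambda(v)\in[0,\infty].
\]
Our $\gamma_1$ is the coefficient of \cite{nc}. So is our $\gamma_2$ when
$\gamma_1=0$ and the hypotheses of \cite{nc} hold.

\begin{theorem}\label{thm:coeff}
Under the hypotheses of Theorem \ref{thm:exact},
\begin{equation}\label{eq:limits}
\lim_{t\downarrow0}\frac{\Delta(t)}{t}=\gamma_1,\qquad
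\lim_{t\downarrow0}\frac{\Delta(t)-\gamma_1t}{t^2}=\gamma_2 .
\end{equation}
If $\gamma_1=0$, then $\gamma_2>0$. If $\cA$ is the set of all input
distributions, then $\gamma_1=0$ and $\gamma_2<\infty$.
\end{theorem}
\begin{proof}
The first limit follows from \eqref{eq:exact} and the first bound in Lemma
\ref{lem:lipschitz}.

We have $|u-t|\ge(1-t/r)|u|$ whenever $u\notin[0,r]$. Hence
\eqref{eq:frenkel} gives $G(tv)\le\frac{t^2}{2}\Lambda(v)/(1-t/r)$, and by
\eqref{eq:exact} the limit superior of the second ratio is at most $\gamma_2$.
For the limit inferior, take $t_k\downarrow0$ along which it is attained, and
minimizers $v_k\in\cV$ in \eqref{eq:exact}. After passing to a subsequence,
$v_k\to v\in\cV$. Then \eqref{eq:frenkel} and Fatou's lemma give
\[
\liminf_{k\to\infty}\frac{G(t_kv_k)}{t_k^2}
\ge\int_{\mathbb R}\frac{\nu_v(u)}{|u|^3}\,\mathrm du\ge\gamma_2 .
\]

If $\gamma_1=\gamma_2=0$, then some $v\in\cU$ has $\ell(v)=0$ and $q_v=0$. The
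point $\bar p+rv$ of \eqref{eq:feasible} then lies in $\Pi_{\cA}$ by
\eqref{eq:Pi}, although its distance to $\Pi_{\cA}$ is $r$. This is impossible.

Finally, let $\cA$ be the set of all distributions. Then $C_{\cA}>0$, because
$\Pi_{\cA}\ne\cA$. By convexity there is a $\bar p\in\Pi_{\cA}$ whose support
$S$ contains the supports of all elements of $\Pi_{\cA}$. Let $K$ be the space
of vectors supported in $S$ whose entries sum to zero, and let
$K_0:=\{v\in K:q_v=0\}$. The states $W(x)$, $x\in S$, are not all equal, so
there is a unit vector $v\in K$ orthogonal to $K_0$. We have
$\Pi_{\cA}-\bar p\subset K_0$, and $\bar p\pm cv\in\cA$ for some $c>0$. Hence
$\pm v\in\cN(\bar p)$. As $\ell\ge0$ on $\cU$, we get $\ell(v)=0$, so
$\gamma_1=0$ and $v\in\cV$. Moreover $\nu_v$ vanishes on $[-c,c]$ and grows at
most linearly, so $\Lambda(v)<\infty$ by \eqref{eq:frenkel}.
\end{proof}

Thus every unconstrained channel with a finite input set and positive capacity
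has $\Delta(t)\sim\gamma_2t^2$ with $0<\gamma_2<\infty$, and $\gamma_2$ is the
supremum of the constants for which \eqref{eq:strassen} holds near $\Pi$. This
covers \cite[Example 3]{nc}, whose Fisher information matrix has an infinite
entry.

\begin{remark}
Theorem \ref{thm:exact} sharpens \eqref{eq:nc} for finite output sets, too. In
that case $G(tv)=\frac{t^2}{2}\Lambda(v)-\frac{t^3}{6}\Lambda_3(v)+O(t^4)$
uniformly on $\cV$, where $\Lambda_3(v):=\sum_yq_v(y)^3/q(y)^2$. Both $\Lambda$
and $\Lambda_3$ are continuous, so as $t\downarrow0$ the minimizers in
\eqref{eq:exact} accumulate only in $\cV_2:=\{v\in\cV:\Lambda(v)=2\gamma_2\}$.
Consequently
\[
\Delta(t)=\gamma_1t+\gamma_2t^2-\frac{t^3}{6}\max_{v\in\cV_2}\Lambda_3(v)+o(t^3).
\]
\end{remark}

Under the hypotheses of \cite{nc}, the slowest decay is either linear or
quadratic. In general there is a third case, namely $\gamma_1=0$ and
$\gamma_2=\infty$. Formula \eqref{eq:exact} remains valid there, and the next
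example shows that one linear constraint suffices to produce every intermediate
power.

\begin{example}\label{ex:orders}
Let $\phi(z):=(1+z)\ln(1+z)-z$. Let $Z\ge-1$ be a random variable with zero mean
under a probability measure $\pi$, and suppose that
$c:=\mathbf E[\phi(Z)]\in(0,\ln2]$. Choose $\beta$ with $\ln2-h(\beta)=c$, and
define
\[
W(0)=\bigl((1+Z)\pi\bigr)\otimes(\tfrac12,\tfrac12),\qquad
W(1)=\pi\otimes(\beta,1-\beta),\qquad
W(2)=\pi\otimes(1-\beta,\beta).
\]
Let $\cA=\{p:p(1)=p(2)\}$. Each $W(x)$ has divergence $c$ from
$\pi\otimes(\frac12,\frac12)$, so (P4) gives $I(p;W)=c-\mathbf E[\phi(p(0)Z)]$ on
$\cA$. Thus $\Pi_{\cA}=\{(0,\frac12,\frac12)\}$, and with $s=\sqrt{2/3}\,t$,
\[
\Delta(t)=\mathbf E[\phi(sZ)]=\int_0^\infty\ln(1+y)\,\pi(Z>y/s)\,\mathrm dy+O(s^2).
\]
For $\alpha\in(1,2)$ let $Z$ be a small multiple of a centered Pareto variable,
so that $\pi(Z>z)\sim bz^{-\alpha}$ for some $b>0$. By dominated convergence,
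\[
\Delta(t)\sim t^\alpha\,b\,(2/3)^{\alpha/2}\int_0^\infty y^{-\alpha}\ln(1+y)\,\mathrm dy .
\]
\end{example}

\section{The Mutual Information of a Quantum Channel Around
the Capacity-Achieving States}\label{sec:quantum}
From now on all states are density operators. Let $\cH$ be finite-dimensional,
let $\cH_B$ and $\cH_E$ be separable, and let $V:\cH\to\cH_B\otimes\cH_E$ be an
isometry. The quantum channel and its complementary channel are
\[
\Psi(\rho):=\Tr_E[V\rho V^*],\qquad\Phi(\rho):=\Tr_B[V\rho V^*].
\]
The mutual information of a bipartite state is
$D(\psi_{RB}\Vert\psi_R\otimes\psi_B)$. We write $I(\rho;\Psi)$ for the mutual
information of $(\id\otimes\Psi)(\ket{\psi}\bra{\psi})$, where $\psi$ is any
purification of $\rho$. For self-adjoint operators $H_i$ and real numbers $b_i$,
let
\begin{equation}\label{eq:A}
\cA:=\{\rho\text{ a state on }\cH:\Tr[\rho H_i]\le b_i\text{ for }1\le i\le m\}.
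\end{equation}
As before, $C_{\cA}$ is the maximum of $I(\cdot\,;\Psi)$ on $\cA$, and
$\Pi_{\cA}$ is the set of maximizers.

\begin{theorem}\label{thm:quantum}
Let $\Psi$ be a quantum channel with a finite-dimensional input space and a
separable output space. Let $\cA\ne\emptyset$ be given by $m\ge0$ linear
constraints as in \eqref{eq:A}. Then there is a $\gamma>0$ such that
\begin{equation}\label{eq:quantum}
I(\rho;\Psi)\le C_{\cA}-\gamma\,\dist(\rho,\Pi_{\cA})^{2^{m+1}}
\qquad\forall\rho\in\cA .
\end{equation}
If $\Pi_{\cA}$ contains a positive definite state, then the exponent can be taken
to be $2$ for every $m$.
\end{theorem}

In \S\ref{sec:loss} we split the loss $C_{\cA}-I(\rho;\Psi)$ into the two terms
familiar from \eqref{eq:start} and a third term $f$. In \S\ref{sec:zero} we show
that $f$ grows quadratically away from its zero set, and that $\Psi$ acts on this
set as a channel with finitely many input letters. The proof is completed in
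\S\ref{sec:completion}.

\subsection{A Decomposition of the Loss}\label{sec:loss}
For a finite ensemble $\{(p_i,\rho_i)\}$ with average $\rho$, let
$\chi:=\sum_ip_iD(\rho_i\Vert\rho)$. Let $\chi_\Psi$ and $\chi_\Phi$ be the same
quantity for the images of the ensemble under $\Psi$ and $\Phi$. The data
processing inequality gives $\chi\ge\chi_\Phi$. We use four further known
results.
\begin{itemize}
\item[(Q1)] \cite{shirokov} Suppose that $R$ has finite dimension $k$ and that
two states on $RB$ differ by at most $2s\le2$ in trace norm. Then their mutual
informations differ by at most $2s\ln k+2(1+s)h(\frac{s}{1+s})$. In particular,
$I(\rho;\Psi)$ is continuous in $(\rho,V)$, and $\chi$, being the mutual
information of a classical-quantum state, is continuous in the $\rho_i$.
\item[(Q2)] \cite{audenaert} The ensemble $\{(1-s,a),(s,b)\}$ satisfies
$\chi\le\frac12\norm{a-b}_1\,h(s)$. This passes from finite dimensions to
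separable spaces by (Q1).
\item[(Q3)] \cite[Theorem 2.1 and Remark 2.2]{jrsww} For every state $\omega$
there is a channel $\cR$ from $\cH_E$ to the support of $\omega$ such that every
state $\rho$ on that support satisfies
\[
D(\rho\Vert\omega)-D(\Phi(\rho)\Vert\Phi(\omega))
\ge-2\ln\bigl\lVert\sqrt\rho\sqrt{\cR\Phi(\rho)}\bigr\rVert_1
\ge\tfrac14\norm{\rho-\cR\Phi(\rho)}_1^2 .
\]
The second step follows from the Fuchs--van de Graaf inequality.
\item[(Q4)] \cite{lindblad99,bnpv} Suppose that a channel on a finite-dimensional
space fixes a positive definite state. Then there are a decomposition
$\bigoplus_k\cL_k\otimes\mathcal G_k$ of the space and states $\tau_k$ on
$\mathcal G_k$ such that the fixed operators are exactly the operators
$\bigoplus_k\xi_k\otimes\tau_k$, with $\xi_k$ arbitrary.
\end{itemize}

For every finite ensemble with average $\rho$,
\begin{equation}\label{eq:mixture}
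I(\rho;\Psi)=\sum\nolimits_ip_iI(\rho_i;\Psi)+\chi-\chi_\Phi+\chi_\Psi .
\end{equation}
If $\cH_B$ and $\cH_E$ are finite-dimensional, this is immediate from
$I(\rho;\Psi)=S(\rho)-S(\Phi(\rho))+S(\Psi(\rho))$, where $S$ is the von Neumann
entropy. In general, $V$ is a norm limit of isometries into tensor products of
finite-dimensional subspaces, because $\dim\cH<\infty$, and every term of
\eqref{eq:mixture} converges by (Q1). In particular, $I(\cdot\,;\Psi)$ is
concave.

The support of a state of maximal rank in $\cA$ contains the supports of all
states in $\cA$. We replace $\cH$ by this support, so that $\cA$ contains a
positive definite state. We assume that $\dim\cH\ge2$, since otherwise there is
nothing to prove. The constraints are affine and are satisfied at a relative
interior point of the set of states. Hence Lagrange multipliers $\lambda_i\ge0$
exist \cite[Theorem 28.2]{rockafellar}: with $L:=\sum_i\lambda_i(b_i\Id-H_i)$,
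\begin{equation}\label{eq:lagrange}
I(\rho;\Psi)+\Tr[\rho L]\le C_{\cA}\qquad\text{for all states }\rho\text{ on }\cH .
\end{equation}
If $m=0$, then $L=0$. Clearly $\Tr[\rho L]\ge0$ on $\cA$, with equality on
$\Pi_{\cA}$ by \eqref{eq:lagrange}. Fix $\rho_*\in\Pi_{\cA}$, put
$\sigma:=\Psi(\rho_*)$, and define for all states on $\cH$
\begin{equation}\label{eq:f}
f(\rho):=C_{\cA}-I(\rho;\Psi)-\Tr[\rho L]-D(\Psi(\rho)\Vert\sigma).
\end{equation}

\begin{lemma}\label{lem:f}
The function $f$ is non-negative and continuous. For every finite ensemble with
average $\rho$,
\begin{equation}\label{eq:fmix}
f(\rho)=\sum\nolimits_ip_if(\rho_i)-(\chi-\chi_\Phi).
\end{equation}
In particular, $f$ is convex.
\end{lemma}
\begin{proof}
Let $\rho_s:=(1-s)\rho_*+s\rho$. Applying \eqref{eq:lagrange} and
\eqref{eq:mixture} to $\rho_s$ and dropping non-negative terms, we get
\[
C_{\cA}\ge(1-s)C_{\cA}
+s\bigl[I(\rho;\Psi)+\Tr[\rho L]+D(\Psi(\rho)\Vert\Psi(\rho_s))\bigr].
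\]
So the bracket is at most $C_{\cA}$. Letting $s\downarrow0$ and using (P2) gives
$f(\rho)\ge0$; in particular, the divergence in \eqref{eq:f} is finite. Now
\eqref{eq:fmix} follows from \eqref{eq:mixture} and (P4).

By (Q1) and (P2), $f$ is upper semicontinuous. Let $k=\dim\cH$ and
$\rho':=(\Id-\rho)/(k-1)$. The ensemble $\{(\frac1k,\rho),(\frac{k-1}k,\rho')\}$
has average $\Id/k$ for every $\rho$. Hence $f(\rho)+(k-1)f(\rho')$ is continuous
in $\rho$ by \eqref{eq:fmix} and (Q1). Two finite upper semicontinuous functions
with a continuous sum are both continuous.
\end{proof}

\subsection{The Zero Set of $f$}\label{sec:zero}
The set $\cM:=\{\rho:f(\rho)=0\}$ is convex and contains $\rho_*$. Fix
$\omega\in\cM$ of maximal rank, and let $P$ be the projection onto its support.
Every element of $\cM$ is supported in $P\cH$. In what follows, $c$ denotes
finite constants that do not depend on $\rho$ and that may change from line to
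line.

We first consider states on $P\cH$. Describing the equality cases of data
processing through the fixed points of a recovery map is the method of
\cite{hjpw}, which builds on \cite{ki}.

\begin{lemma}\label{lem:inside}
There are a decomposition $P\cH=\bigoplus_k\cL_k\otimes\mathcal G_k$, states
$\tau_k$ on $\mathcal G_k$, and states $\sigma_k$ on $\cH_B$ such that, with
$\iota(\bigoplus_k\xi_k):=\bigoplus_k\xi_k\otimes\tau_k$,
\begin{equation}\label{eq:structure}
\cM=\{\iota(\xi):\xi\in\mathcal K,\ \Tr\xi=1\},\qquad
\Psi(\iota(\xi))=\sum\nolimits_k\Tr[\xi_k]\,\sigma_k .
\end{equation}
Furthermore, $\dist(\rho,\cM)^2\le cf(\rho)$ for all states $\rho$ on $P\cH$.
\end{lemma}
\begin{proof}
Let $\rho$ be a state on $P\cH$ and let $\omega_s:=(1-s)\omega+s\rho$. Since
$f(\omega_s)\ge0$, \eqref{eq:fmix} gives $sf(\rho)\ge\chi-\chi_\Phi$. The
contribution of $\omega$ to $\chi-\chi_\Phi$ is non-negative by data processing.
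Using (P3), we obtain
\[
f(\rho)\ge D(\rho\Vert\omega_s)-D(\Phi(\rho)\Vert\Phi(\omega_s))
\ge D(\rho\Vert\omega_s)-D(\Phi(\rho)\Vert\Phi(\omega))+\ln(1-s).
\]
Let $s\downarrow0$ and apply (P2) and (Q3). The channel $T:=\cR\Phi$ on $P\cH$
then satisfies
\begin{equation}\label{eq:recover}
f(\rho)\ge\tfrac14\norm{\rho-T(\rho)}_1^2 .
\end{equation}

By \eqref{eq:recover}, $T$ fixes every element of $\cM$, including $\omega$.
Conversely, let $\rho$ be a state fixed by $T$. For small $s>0$ we can write
$\omega=s\rho+(1-s)\rho'$ with a state $\rho'$, which is fixed as well. Data
processing under $\Phi$ and then under $\cR$ shows that this ensemble has
$\chi\ge\chi_\Phi\ge\chi$. Thus $sf(\rho)+(1-s)f(\rho')=0$ by \eqref{eq:fmix},
and $\rho\in\cM$. The first identity in \eqref{eq:structure} now follows from
(Q4).

For the second identity, let $\varphi$ be a maximally entangled state on
$\cL_k'\otimes\cL_k$, where $\cL_k'$ is a copy of $\cL_k$. Apply $V$ to
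$\varphi\otimes\tau_k$, and then apply $\cR$ to the system $E$. Tracing $B$ out
of the resulting state leaves
$(\id\otimes T)(\varphi\otimes\tau_k)=\varphi\otimes\tau_k$. So the marginal on
$\cL_k'\otimes\cL_k$ is pure, and this system is therefore uncorrelated with
$B$. In particular, $(\id\otimes\Psi)(\varphi\otimes\tau_k)$ is a product state.
It is the Choi state of the channel $\xi_k\mapsto\Psi(\xi_k\otimes\tau_k)$, so
that channel has the form $\xi_k\mapsto\Tr[\xi_k]\sigma_k$.

Finally, $T_\infty:=\lim_N\frac1N\sum_{j=1}^NT^j$ is a channel that projects onto
the fixed operators of $T$. Hence $T_\infty(\rho)\in\cM$. The linear map
$\id-T_\infty$ vanishes on the kernel of $\id-T$, and the space is
finite-dimensional, so $\norm{\rho-T_\infty(\rho)}\le c\norm{\rho-T(\rho)}_1$.
Together with \eqref{eq:recover}, this proves the last claim.
\end{proof}

It remains to treat the directions that leave $P\cH$, where the curvature of the
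boundary matters. The point of the next proof is that the input entropy has
infinite slope in these directions. For $\omega$ to be optimal, the environment
must then distinguish $P\cH$ from its complement perfectly.

\begin{lemma}\label{lem:outside}
We have $\dist(\rho,\cM)^2\le cf(\rho)$ for all states $\rho$ on $\cH$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:inside} we may assume that $P\ne\Id$.

\emph{Step 1: $\Psi$ annihilates the off-diagonal blocks.}
Let $\tau:=P^\perp/\Tr P^\perp$. The ensemble $\{(1-s,\omega),(s,\tau)\}$ has
$\chi=h(s)$, because its states are orthogonal. By \eqref{eq:fmix} and (Q2),
\[
0\le f((1-s)\omega+s\tau)
\le sf(\tau)-h(s)\bigl(1-\tfrac12\norm{\Phi(\omega)-\Phi(\tau)}_1\bigr).
\]
Since $h(s)/s\to\infty$ as $s\downarrow0$, we get
$\norm{\Phi(\omega)-\Phi(\tau)}_1=2$. Thus these two states have orthogonal
supports. If $Q$ projects onto the support of $\Phi(\omega)$, it follows that
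\begin{equation}\label{eq:orth}
VP=(\Id\otimes Q)VP,\qquad VP^\perp=(\Id\otimes Q^\perp)VP^\perp .
\end{equation}
Taking the partial trace over $E$ gives
\begin{equation}\label{eq:kill}
\Psi(PYP^\perp)=\Psi(P^\perp YP)=0\qquad\text{for every operator }Y.
\end{equation}

\emph{Step 2: $L$ commutes with $P$.}
Suppose that $X:=P^\perp LP\ne0$. Then
$a:=\Tr[X\omega X^*]=\Tr[LX\omega]>0$. For $t>0$ consider the state
\[
\omega_t:=\frac{(\Id+tX)\,\omega\,(\Id+tX)^*}{1+at^2},\qquad\text{for which}\qquad
\Tr[\omega_tL]=\Tr[\omega L]+2at+O(t^2).
\]
If $\psi$ purifies $\omega$, then $\psi_t:=(\psi+tX\psi)/\sqrt{1+at^2}$ purifies
$\omega_t$. By \eqref{eq:kill}, the cross terms between $\psi$ and $X\psi$ are
annihilated by $\id\otimes\Psi$. Hence, with $s:=at^2/(1+at^2)$ and some state
$\zeta$,
\[
(\id\otimes\Psi)(\ket{\psi_t}\bra{\psi_t})
=(1-s)(\id\otimes\Psi)(\ket{\psi}\bra{\psi})+s\zeta .
\]
Now (Q1) gives $I(\omega_t;\Psi)\ge I(\omega;\Psi)-O(t^2\ln\frac1t)$, while (P3)
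and (P4) give
$D(\Psi(\omega_t)\Vert\sigma)\ge(1-s)D(\Psi(\omega)\Vert\sigma)-h(s)$. Therefore
$f(\omega_t)\le-2at+O(t^2\ln\frac1t)$, which is negative for small $t$. This
contradicts Lemma \ref{lem:f}, so $X=0$.

\emph{Step 3: reduction to the diagonal blocks.}
Let $U:=P-P^\perp$. We have $\Psi(U\,\cdot\,U)=\Psi(\cdot)$ by \eqref{eq:kill},
and $ULU=L$ by Step 2. Hence $f(U\rho U)=f(\rho)$. Put $s:=\Tr[P^\perp\rho]$ and
write
\[
\tfrac12(\rho+U\rho U)=(1-s)\rho'+s\rho'',
\]
where $\rho'$ is a state on $P\cH$ and $\rho''$ is a state on $P^\perp\cH$. By
\eqref{eq:orth}, this ensemble has $\chi=\chi_\Phi=h(s)$. Convexity and
\eqref{eq:fmix} give
\begin{equation}\label{eq:split}
f(\rho)\ge(1-s)f(\rho')+sf(\rho'')\ge(1-s)f(\rho')+sf_0,
\end{equation}
where $f_0$ is the minimum of $f$ over the states on $P^\perp\cH$. It is
positive, because $f$ is continuous and none of these states is in $\cM$.

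If $s\ge\frac12$, then $f(\rho)\ge f_0/2$, and the claim holds because distances
between states are bounded. If $s<\frac12$, then
$\norm{\rho-\rho'}\le2\sqrt s+s\le3\sqrt s$ by \eqref{eq:gentle}. Lemma
\ref{lem:inside} and \eqref{eq:split} then give
$\dist(\rho,\cM)^2\le18s+cf(\rho')\le cf(\rho)$.
\end{proof}

\subsection{The Optimal Exponent}\label{sec:completion}
\begin{proof}[Proof of Theorem \ref{thm:quantum}]
For $\rho\in\cA$, the loss is a sum of three non-negative terms:
\begin{equation}\label{eq:threeterms}
C_{\cA}-I(\rho;\Psi)=f(\rho)+\Tr[\rho L]+D(\Psi(\rho)\Vert\sigma).
\end{equation}
Choose finitely many bounded self-adjoint operators $B_j$, one of which is $\Id$,
such that the functionals $\Tr[\,\cdot\,B_j]$ separate the points of the span of
$\sigma$ and the $\sigma_k$. By \eqref{eq:threeterms} and \eqref{eq:structure},
$\Pi_{\cA}=\iota(\Sigma)$, where $\Sigma$ consists of those $\xi\in\mathcal K$
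for which $\rho=\iota(\xi)$ satisfies
\begin{equation}\label{eq:system}
\Tr[\rho H_i]\le b_i\quad\forall i,\qquad\Tr[\rho L]\le0,\qquad
\Tr[\Psi(\rho)B_j]=\Tr[\sigma B_j]\quad\forall j.
\end{equation}
Writing each equation as two inequalities, we obtain a finite system of linear
inequalities in $\xi$. By \eqref{eq:structure}, the equations involve only the
numbers $\Tr\xi_k$, so their coefficient operators lie in $\cZ$. The remaining
coefficient operators are $\iota^*(H_i)$ and $\iota^*(L)$, where $\iota^*$ is the
adjoint of $\iota$. The operator $\iota^*(L)$ is a linear combination of the
$\iota^*(H_i)$ and $\iota^*(\Id)\in\cZ$. Thus Lemma \ref{lem:sturm} applies with
the given $m$.

Now let $\rho\in\cA$ and $\Gamma:=C_{\cA}-I(\rho;\Psi)\in[0,C_{\cA}]$. By
\eqref{eq:threeterms} and (P1), $\rho$ violates each condition in
\eqref{eq:system} by at most $c\sqrt\Gamma$. By \eqref{eq:threeterms} and Lemma
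\ref{lem:outside}, there is a state $\iota(\xi)\in\cM$ with
$\norm{\rho-\iota(\xi)}\le c\sqrt\Gamma$. The conditions are linear, so
$\res(\xi)\le c\sqrt\Gamma$. Lemma \ref{lem:sturm} now gives
\[
\dist(\rho,\Pi_{\cA})\le c\sqrt\Gamma+c\dist(\xi,\Sigma)\le c\,\Gamma^{2^{-m-1}},
\]
which is \eqref{eq:quantum}. If $\Pi_{\cA}$ contains a positive definite state,
then $\Sigma$ contains a positive definite operator, and the last bound improves
to $c\sqrt\Gamma$.
\end{proof}

The exponent is attained by a projective measurement with two outcomes. The chain
of constraints below is modeled on the standard example showing that the bound of
\cite{sturm} is tight.

\begin{example}\label{ex:optimal}
Let $\cH$ have the orthonormal basis $\ket0,\dots,\ket{m+1}$, and let
\[
\Psi(\rho)=\rho_{00}\ket0\bra0+(1-\rho_{00})\ket1\bra1 .
\]
The output is classical, so $I(\rho;\Psi)\le h(\rho_{00})$. Equality holds if
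$\rho$ commutes with $\ket0\bra0$, because the reference system then determines
the output. We use the bound $\ln2-h(\frac12-s)\le4s^2$.

Let $m=0$. The optimal states have $\rho_{00}=\frac12$. The diagonal state with
$\rho_{00}=\frac12-s$ is at distance at least $s$ from them, and it loses at most
$4s^2$. So the exponent $2$ cannot be lowered.

For $m\ge1$ impose the $m$ constraints
\[
\rho_{00}+\rho_{22}\le\tfrac12,\qquad
\rho_{j+1,j+1}\le\operatorname{Re}\rho_{1j}\quad\text{for }2\le j\le m .
\]
The state $\frac12(\ket0\bra0+\ket1\bra1)$ is feasible, so $C_{\cA}=\ln2$. Every
optimal state has $\rho_{00}=\frac12$, and hence $\rho_{22}=0$. Since
$\rho_{jj}=0$ forces $\rho_{1j}=0$, induction on $j$ shows that
$\rho_{1,m+1}=0$ on $\Pi_{\cA}$.

For small $t>0$ put
\[
a_j:=\tfrac12\,t^{2^{m+1-j}}\quad(2\le j\le m+1),\qquad
a_1:=\Bigl(\tfrac12-\sum\nolimits_{j\ge3}a_j^2\Bigr)^{1/2}\ge\tfrac12,
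\]
and let
\[
\rho:=(\tfrac12-a_2^2)\ket0\bra0+\ket a\bra a,\qquad\text{where }
\ket a:=\sum\nolimits_{j\ge1}a_j\ket j .
\]
This is a state. It is feasible, because $\rho_{00}+\rho_{22}=\frac12$ and
$a_{j+1}^2=a_j/2\le a_1a_j$. It converges to an optimal state as
$t\downarrow0$, and
\[
\dist(\rho,\Pi_{\cA})\ge a_1a_{m+1}\ge t/4,\qquad
C_{\cA}-I(\rho;\Psi)\le4a_2^4=\tfrac14\,t^{2^{m+1}} .
\]
Hence \eqref{eq:quantum} fails for every exponent smaller than $2^{m+1}$, on
every neighborhood of $\Pi_{\cA}$.
\end{example}

\section{Discussion}\label{sec:discussion}
For a finite input set and a polyhedral constraint set, Theorem \ref{thm:exact}
gives the slowest decay exactly at all small distances, and Theorem
\ref{thm:coeff} gives its linear and quadratic coefficients. Neither a moment
hypothesis nor a finite-dimensional output is needed. The two remaining
hypotheses cannot simply be dropped, since \eqref{eq:strassen} itself can fail
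without either of them \cite[Examples 1 and 2]{nc}. The range of validity of
\eqref{eq:exact} is explicit, but we do not claim that it always contains the
neighborhoods given in \cite{nc}.

For quantum inputs, Theorem \ref{thm:quantum} and Example \ref{ex:optimal}
determine the best exponent that is valid for all channels and all systems of $m$
linear constraints. Without constraints the bound is quadratic, and
\eqref{eq:structure} explains why. The curved part of the zero set of $f$
consists of degrees of freedom that the environment receives intact and that the
receiver therefore cannot see. The condition $\Psi(\rho)=\sigma$ only involves
the weights of the blocks, and these range over a simplex. An input constraint,
in contrast, can be tangent to the curved part.

We have not determined the best constant in \eqref{eq:quantum}, and the constant
produced by our proof is not explicit. Finding an analogue of \eqref{eq:exact} or
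\eqref{eq:limits} for quantum inputs remains open.

\appendices
\section{Proof of Lemma \ref{lem:sturm}}\label{app:sturm}
We use facial reduction, as in \cite{sturm}, and argue by induction on the
dimension of $\bigoplus_k\cL_k$. Dimension zero is trivial. Let $\mathcal Q$ be
the polyhedron of all block-diagonal self-adjoint operators with $\res=0$. The
function $\res$ is bounded on the operators $\xi$ under consideration, so a bound
with a given exponent implies one with any smaller positive exponent.

Suppose first that $\Sigma$ contains a $\xi_0\ge\beta\Id$ with $\beta>0$.
Hoffman's theorem \cite{hoffman} bounds the distance to a non-empty polyhedron by
a constant times the largest violation of its defining inequalities. So there is
a $\xi'\in\mathcal Q$ with $e:=\norm{\xi-\xi'}\le c\res(\xi)$. Since
$\xi'\ge-e\Id$, the operator $(\beta\xi'+e\xi_0)/(\beta+e)$ lies in $\Sigma$. Its
distance to $\xi$ is at most $e+e\norm{\xi_0-\xi}/\beta\le c\res(\xi)$. This
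proves the bound with exponent $1$.

Otherwise, $\mathcal Q$ does not meet the interior of $\mathcal K$. Separating
the two sets gives a non-zero $Z\in\mathcal K$ with $\Tr[\xi'Z]\le0$ for all
$\xi'\in\mathcal Q$. By linear programming duality, $Z=\sum_jy_jF_j$ with
$y_j\ge0$ and $\sum_jy_ja_j\le0$. Hence $\Tr[\xi Z]\le c\res(\xi)$. Let $S$ be the
projection onto the kernel of $Z$, which is block-diagonal. Then every element of
$\Sigma$ is supported in the range of $S$, and
\begin{equation}\label{eq:face}
\Tr[S^\perp\xi]\le c\res(\xi).
\end{equation}
Compress the problem to the range of $S$. The new problem has a smaller dimension
and the same solution set $\Sigma$. Its coefficient operators are $SF_jS$, and
its block projections span $S\cZ S$. Compression does not increase the dimension
of the span of the coefficient operators modulo the block projections.

If $Z\in\cZ$, then $S$ is a sum of projections onto whole blocks. Thus
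$\norm{\xi-S\xi S}\le\Tr[S^\perp\xi]\le c\res(\xi)$, and so
$\res(S\xi S)\le c\res(\xi)$. The induction hypothesis for $S\xi S$, with the
same $m$, proves the claim.

If $Z\notin\cZ$, then $m\ge1$. Since $SZS=0$, the compressed problem satisfies
the hypothesis with $m-1$ in place of $m$. By \eqref{eq:gentle} and
\eqref{eq:face}, both $\norm{\xi-S\xi S}$ and $\res(S\xi S)$ are at most
$c\res(\xi)^{1/2}$. The induction hypothesis gives
\[
\dist(\xi,\Sigma)\le c\res(\xi)^{1/2}+c\bigl(\res(\xi)^{1/2}\bigr)^{2^{-(m-1)}}
\le c\res(\xi)^{2^{-m}} .
\]

\section{Proof of Lemma \ref{lem:frenkel}}\label{app:frenkel}
Let $A$ be a positive definite matrix, and let $X$ be a self-adjoint matrix with
$A+tX\ge0$. After an affine change of the integration variable,
\cite[Theorem 6]{frenkel} reads
\begin{equation}\label{eq:fr1}
D(A+tX\Vert A)-t\Tr X=t^2\int_{\mathbb R}\frac{\Tr(A+uX)_-}{u^2|u-t|}\,\mathrm du .
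\end{equation}
By \cite[Theorem 7]{frenkel},
\begin{equation}\label{eq:fr2}
-\frac12\frac{\mathrm d^2}{\mathrm ds^2}S(A+sX)\Big|_{s=0}
=\int_{\mathbb R}\frac{\Tr(A+uX)_-}{|u|^3}\,\mathrm du .
\end{equation}
The left side of \eqref{eq:fr2} is one half of the Bogoliubov--Kubo--Mori form
of $X$ at $A$.

For classical outputs, apply \eqref{eq:fr1} and \eqref{eq:fr2} to the scalars
$A=1$ and $X=\frac{\mathrm dq_v}{\mathrm dq}(y)$. Integrating over $y$ with
respect to $q$ and using Tonelli's theorem gives \eqref{eq:frenkel}, because
$q_v$ has total mass zero.

For quantum outputs, let $P_k$ project onto the span of the first $k$
eigenvectors of $q$ with positive eigenvalues. Apply \eqref{eq:fr1} and
\eqref{eq:fr2} to $A=P_kqP_k$ and $X=P_kq_vP_k$. The quantity
\[
\Tr(A+uX)_-=\max\{-\Tr[M(q+uq_v)]:0\le M\le P_k\}
\]
is non-decreasing in $k$. It converges to $\nu_v(u)$, because the compressions
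converge in trace norm. By monotone convergence, the right sides of
\eqref{eq:fr1} and \eqref{eq:fr2} tend to those of \eqref{eq:frenkel}. The left
side of \eqref{eq:fr1} tends to $G(tv)$, because the relative entropy converges
under such compressions \cite{lindblad74} and $\Tr q_v=0$. The left side of
\eqref{eq:fr2} is a partial sum of the non-negative series defining
$\Lambda(v)/2$, so it tends to $\Lambda(v)/2$.

\end{document}
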